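\documentclass[11pt]{article}
\usepackage[total={7in, 8in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\End{\operatorname{End}}
\newcommand\Exp{\operatorname{Exp}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\tr{\operatorname{tr}}

\title{A short proof of the generalized polar-coordinate integration formula for positive homogeneous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bui and Randles attached to each positive homogeneous function $P$ on $\R^d$ a Radon measure $\sigma_P$ on $S=\{P=1\}$. This measure is invariant under the symmetries of $P$ and gives a polar-coordinate formula for every group of dilations under which $P$ is homogeneous. We give a short, self-contained proof of their theorem in full. Normalized Lebesgue measure on a shell $\{1\leq P<e^{1/n}\}$ is invariant and already satisfies the polar formula exactly, for all of these groups at once. Both properties survive as the shell shrinks to $S$. We also show that one hypothesis in the definition of a positive homogeneous function is automatic.
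\end{abstract}

\section{Introduction}\label{sec:Introduction}

Let $m(dx)=dx$ be Lebesgue measure on $\R^d$ and let $\Theta$ be surface measure on the Euclidean unit sphere $\mathbb{S}$. The classical formula
\[
\int_{\R^d}f(x)\,dx=\int_0^\infty\left(\int_{\mathbb{S}}f(r\eta)\,\Theta(d\eta)\right)r^{d-1}\,dr
\]
is adapted to the Euclidean norm and to scalar dilations. Motivated by convolution powers on $\mathbb{Z}^d$, Bui and Randles \cite{BR} extended it to a large class of functions and anisotropic dilations. The purpose of this article is to simplify the proof of that extension, which is their main theorem.\\

\noindent We use their notation. For $E\in\End(\R^d)$ and $r>0$, put $r^E=\exp((\ln r)E)$, so that $\det(r^E)=r^{\tr E}$. The \textbf{exponent set} and the \textbf{symmetry group} of a function $P:\R^d\to[0,\infty)$ are
\begin{align*}
\Exp(P)&=\{E\in\End(\R^d):P(r^Ex)=rP(x)\text{ for all }r>0,\ x\in\R^d\},\\
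\Sym(P)&=\{O\in\End(\R^d):P(Ox)=P(x)\text{ for all }x\in\R^d\}.
\end{align*}
We write $S=\{P=1\}$, $B_r=\{P<r\}$ and $B=B_1$. We call $P$ \textbf{positive homogeneous} if it is continuous, vanishes exactly at the origin, and has $\Exp(P)\neq\varnothing$. The definition in \cite{BR} also asks for one of five equivalent conditions, such as the compactness of $S$. The next proposition shows that these always hold, so the two definitions agree.

\begin{proposition}\label{prop:Basic}
Let $P$ be positive homogeneous.
\begin{enumerate}[label=(\alph*)]
\item For each $E\in\Exp(P)$, $r^E\to 0$ as $r\to0$. Each $B_r$ is bounded; in particular, $S$ is compact.
\item All $E\in\Exp(P)$ have the same trace $\mu_P$. We have $\mu_P>0$ and $m(B_r)=r^{\mu_P}m(B)$ for $r>0$.
\item $\Sym(P)$ is a group, and its elements preserve $m$.
\end{enumerate}
\end{proposition}

\noindent Let $\mathcal{M}_d$ and $\mathcal{L}$ be the Lebesgue $\sigma$-algebras of $\R^d\setminus\{0\}$ and $(0,\infty)$, and let $\lambda_P(dr)=r^{\mu_P-1}\,dr$ on $\mathcal{L}$. A prime on a product $\sigma$-algebra denotes its completion. For $E\in\Exp(P)$ and $F\subseteq S$, define
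\[
\psi_E:(0,\infty)\times S\to\R^d\setminus\{0\},\quad \psi_E(r,\eta)=r^E\eta,\qquad\text{and}\qquad \widetilde{F_E}=\psi_E((0,1)\times F).
\]
The result to be proved is the following.\footnote{Statement numbers in \cite{BR} refer to the arXiv version.}

\begin{theorem}[{Bui and Randles \cite[Theorem 1.3]{BR}}]\label{thm:Main}
Let $P$ be positive homogeneous. There are a $\sigma$-algebra $\Sigma_P$ on $S$, containing the Borel $\sigma$-algebra $\mathcal{B}(S)$, and a finite Radon measure $\sigma_P$ on $\Sigma_P$ such that the following hold for every $E\in\Exp(P)$.
\begin{enumerate}
\item\label{p:Completion} $(S,\Sigma_P,\sigma_P)$ is the completion of $(S,\mathcal{B}(S),\sigma_P)$.
\item\label{p:Invariance} If $O\in\Sym(P)$ and $F\in\Sigma_P$, then $OF\in\Sigma_P$ and $\sigma_P(OF)=\sigma_P(F)$.
\item\label{p:Cone} A set $F\subseteq S$ lies in $\Sigma_P$ if and only if $\widetilde{F_E}\in\mathcal{M}_d$, and then $\sigma_P(F)=\mu_P\, m(\widetilde{F_E})$.
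\item\label{p:Isomorphism} The map $\psi_E$ is a point isomorphism from $((0,\infty)\times S,(\mathcal{L}\times\Sigma_P)',\lambda_P\times\sigma_P)$ onto $(\R^d\setminus\{0\},\mathcal{M}_d,m)$. In other words, it is a bijection, $A\in\mathcal{M}_d$ if and only if $\psi_E^{-1}(A)\in(\mathcal{L}\times\Sigma_P)'$, and then $m(A)=(\lambda_P\times\sigma_P)(\psi_E^{-1}(A))$.
\item\label{p:Formula} If $f:\R^d\to\mathbb{C}$ is Lebesgue measurable, then $f\circ\psi_E$ is $(\mathcal{L}\times\Sigma_P)'$-measurable, and $f\in L^1(\R^d)$ if and only if $f\circ\psi_E\in L^1(\lambda_P\times\sigma_P)$. If $f\geq0$ or $f\in L^1(\R^d)$, then
\begin{equation}\label{eq:Polar}
\int_{\R^d}f(x)\,dx=\int_0^\infty\left(\int_Sf(r^E\eta)\,\sigma_P(d\eta)\right)r^{\mu_P-1}\,dr=\int_S\left(\int_0^\infty f(r^E\eta)r^{\mu_P-1}\,dr\right)\sigma_P(d\eta),
\end{equation}
where each inner integral exists for almost every value of the outer variable.
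\end{enumerate}
\end{theorem}

\noindent For a single fixed group of dilations, formulas like \eqref{eq:Polar} are older than \cite{BR}, and we mention two approaches to them. The first defines the measure of $F$ through the volume of the cone $\widetilde{F_E}$. It is used in \cite[Theorem 2.49]{Folland} and, in great generality, by Evans and Molchanov \cite[Proposition 2.8]{EM}. The second solves a functional equation and applies the Riesz representation theorem. It is used by Folland and Stein \cite[Proposition 1.15]{FS} and by Bierm\'e, Meerschaert and Scheffler \cite[Proposition 2.3]{BMS}. Both approaches build the measure out of the chosen dilations, whereas Theorem \ref{thm:Main} requires one invariant measure that serves every exponent. Accordingly, the proof in \cite[Section 4]{BR} has three stages. It establishes the formula for a cone measure $\sigma_{P,E}$, by way of $G_\delta$ and $F_\sigma$ sets and a monotone class argument. It then compares the measures of two exponents, using regularity, Urysohn's lemma and differentiation. Finally, it obtains invariance by conjugating exponents.\\

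\noindent We replace these three stages by one computation and one limit. The measures
\begin{equation}\label{eq:Shell}
\tau_n(dy)=n\,\chi_{A_n}(y)\,dy,\qquad A_n=\{1\leq P<e^{1/n}\},\qquad n=1,2,\dots,
\end{equation}
involve no exponent and are invariant under $\Sym(P)$. By Tonelli's theorem, each of them satisfies the polar formula exactly, for every $E\in\Exp(P)$. We take $\sigma_P$ to be a weak limit of them. Since no exponent is chosen, there are no measures to compare, and the cone description becomes a consequence.\\

\noindent The ingredients have well-known precedents. Thin shells give the classical description of the microcanonical measure on an energy surface \cite{Khinchin}. They also appear in \cite{BR} once the measure has been constructed, in Corollary 1.4 and in the proof of Proposition 4.11. Our computation is the usual unfolding of an integral against the Haar measure $dr/r$, and polar representations whose angular measure need not lie on a cross-section occur in \cite[Proposition 2.8]{EM}. Our contribution is to combine the two, so that the whole theorem follows from a single construction.\\

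\noindent Section \ref{sec:Homogeneous} proves Proposition \ref{prop:Basic} and Section \ref{sec:Proof} proves Theorem \ref{thm:Main}. No result of \cite{BR} is used. The three textbook facts that we need, \ref{f:Helly}--\ref{f:Fubini}, are stated in the appendix.

\section{Positive homogeneous functions}\label{sec:Homogeneous}

\begin{proof}[Proof of Proposition \ref{prop:Basic}]
(a) Fix $E\in\Exp(P)$ and let $c=\min_{\mathbb{S}}P>0$. For $x\in\mathbb{S}$ we have $P(r^Ex)\geq cr$. As $P$ is bounded on bounded sets, it follows that
\[
\|r^{-E}\|^{-1}=\min_{x\in\mathbb{S}}|r^Ex|\to\infty\quad\text{as }r\to\infty.
\]
Thus $r^E\to0$ as $r\to0$. If $|x|\geq1$, the intermediate value theorem now gives $r\in(0,1]$ with $r^Ex\in\mathbb{S}$, and so $P(x)\geq rP(x)\geq c$. Hence $B_c$ is bounded, and so is every $B_r=(r/c)^EB_c$.

(b) The set $B$ is open, non-empty and bounded, so $0<m(B)<\infty$. The identity $m(B_r)=m(r^EB)=r^{\tr E}m(B)$ therefore determines $\tr E$. The trace is positive because $r^{\tr E}=\det(r^E)\to0$ as $r\to0$.

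(c) Each $O\in\Sym(P)$ is injective, since $P$ vanishes only at $0$. Hence $\Sym(P)$ is a group, and $OB=B$ gives $|\det O|=1$.
\end{proof}

\begin{remark}
Proposition 2.1 of \cite{BR} states that symmetries are orthogonal. This is true only after a suitable change of inner product: the map $(x,y)\mapsto(2y,x/2)$ preserves $x^2+4y^2$. Part (c) is all that the theorem requires.
\end{remark}

\section{Proof of Theorem \ref{thm:Main}}\label{sec:Proof}

\subsection{Construction of $\sigma_P$}

Write $\mu=\mu_P$. For $E\in\Exp(P)$ and a Borel function $f\geq0$ on $\R^d\setminus\{0\}$, set
\[
f_E(y)=\int_0^\infty f(r^Ey)\,r^{\mu-1}\,dr\qquad(y\neq0).
\]
We seek a measure on $S$ against which $f_E$ integrates to $\int f\,dm$. The measures \eqref{eq:Shell} have this property, although they are not carried by $S$.

\begin{lemma}\label{lem:Shell}
For all such $E$ and $f$, and for every $n$, we have $\int f_E\,d\tau_n=\int f\,dm$.
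\end{lemma}
\begin{proof}
For fixed $r$, the substitution $x=r^Ey$ has $dx=r^\mu\,dy$ and takes $A_n$ onto $\{r\leq P<re^{1/n}\}$. Using Tonelli's theorem before and after this substitution, we get
\[
\int f_E\,d\tau_n=n\int_0^\infty\left(\int_{\{r\leq P<re^{1/n}\}}f(x)\,dx\right)\frac{dr}{r}=\int_{\R^d\setminus\{0\}} f(x)\left(n\int_{e^{-1/n}P(x)}^{P(x)}\frac{dr}{r}\right)dx=\int f\,dm.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:Limit}
There is a finite $\Sym(P)$-invariant Borel measure $\sigma$ on $S$ such that
\begin{equation}\label{eq:Limit}
\int_Sf_E\,d\sigma=\int f\,dm
\end{equation}
for every $E\in\Exp(P)$ and every non-negative $f\in C_c(\R^d\setminus\{0\})$.
\end{proposition}
\begin{proof}
The measures $\tau_n$ are carried by the compact set $K=\{1\leq P\leq e\}$, and their masses $n(e^{\mu/n}-1)m(B)$ are bounded. By \ref{f:Helly}, a subsequence converges weakly to a finite Borel measure $\sigma$ on $K$. Since $0\leq P-1\leq e^{1/n}-1$ on $A_n$, we have $\int_K(P-1)\,d\sigma=0$, so $\sigma$ is carried by $S$.

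Each $O\in\Sym(P)$ preserves $K$, $A_n$ and $m$, so $\int g\circ O\,d\tau_n=\int g\,d\tau_n$ for $g\in C(K)$. The same identity then holds for $\sigma$, which is therefore invariant by \ref{f:Radon}.

Finally, given $E$ and $f$, choose $0<a<b$ with $a\leq P\leq b$ on the support of $f$. For $y\in K$, $f(r^Ey)$ vanishes unless $a/e\leq r\leq b$. Hence $f_E$ is continuous on $K$, and \eqref{eq:Limit} follows from Lemma \ref{lem:Shell} in the limit.
\end{proof}

\subsection{Completions and the point isomorphism}

It remains to pass from Borel sets to Lebesgue sets. We use the following observation twice. A homeomorphism that carries one Borel measure onto another matches their Borel sets and their null sets, so it is a point isomorphism of their completions.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Define $(S,\Sigma_P,\sigma_P)$ to be the completion of $(S,\mathcal{B}(S),\sigma)$. Then Property \ref{p:Completion} holds. The measure $\sigma$ is regular by \ref{f:Radon}, and regularity passes to the completion, so $\sigma_P$ is Radon. Property \ref{p:Invariance} is the observation above, applied to $O:S\to S$.

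Let $\nu=\lambda_P\times\sigma_P$ on $(\mathcal{L}\times\Sigma_P)'$. Open subsets of $(0,\infty)\times S$ are countable unions of open rectangles, so $\nu$ restricts to a Borel measure $\nu_0$. We check that $\nu$ is the completion of $\nu_0$. Being complete, $\nu$ extends that completion. Conversely, $\lambda_P$ and $\sigma_P$ are completions of Borel measures, so each rectangle $L\times F$ with $L\in\mathcal{L}$ and $F\in\Sigma_P$ agrees with a Borel rectangle outside a $\nu_0$-null set of the form $(N_1\times S)\cup((0,\infty)\times N_2)$. The domain of the completion of $\nu_0$ thus contains $\mathcal{L}\times\Sigma_P$, and hence $(\mathcal{L}\times\Sigma_P)'$.

Now let $E\in\Exp(P)$. The map $\psi_E$ is a homeomorphism, with inverse $x\mapsto(P(x),P(x)^{-E}x)$. By Tonelli's theorem, \eqref{eq:Limit} says that $\int f\circ\psi_E\,d\nu_0=\int f\,dm$ for all non-negative $f\in C_c(\R^d\setminus\{0\})$. By \ref{f:Radon}, $\psi_E$ carries $\nu_0$ onto $m$ on the Borel sets, and the observation gives Property \ref{p:Isomorphism}. A point isomorphism preserves measurability, integrability and integrals, so Property \ref{p:Formula} follows from \ref{f:Fubini}.

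Lastly, by Property \ref{p:Isomorphism}, $\widetilde{F_E}\in\mathcal{M}_d$ if and only if $(0,1)\times F$ is $\nu$-measurable. If $F\in\Sigma_P$, this is so and $m(\widetilde{F_E})=\lambda_P((0,1))\sigma_P(F)=\sigma_P(F)/\mu$. Conversely, if $(0,1)\times F$ is $\nu$-measurable, then its section at almost every $r$ lies in $\Sigma_P$ by \ref{f:Fubini}, and its section at every $r\in(0,1)$ is $F$. This proves Property \ref{p:Cone}.
\end{proof}

\begin{remark}
The selection theorem \ref{f:Helly} is only a convenience, as the whole sequence $\tau_n$ converges to an explicit limit. Fix any $E\in\Exp(P)$, put $\pi(y)=P(y)^{-E}y$, and set $\sigma(F)=\mu\,m(\widetilde{F_E})$ for $F\in\mathcal{B}(S)$. Since $A_n\cap\pi^{-1}(F)=e^{E/n}\widetilde{F_E}\setminus\widetilde{F_E}$, the map $\pi$ carries $\tau_n$ onto $c_n\sigma$, where $c_n=n(e^{\mu/n}-1)/\mu\to1$. Moreover, $\sup_{y\in A_n}|\pi(y)-y|\to0$. By uniform continuity, $\int g\,d\tau_n\to\int g\,d\sigma$ for every $g\in C(K)$.
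\end{remark}

\appendix
\section{Appendix}

Besides the rule $m(TA)=|\det T|\,m(A)$ for invertible linear maps $T$, we have used the following standard results.

\begin{enumerate}[label=(F\arabic*)]
\item\label{f:Helly} \emph{Helly's selection theorem} \cite[Section 29]{Billingsley}. Let $\tau_n$ be Borel measures on a compact set $K\subseteq\R^d$ with $\sup_n\tau_n(K)<\infty$. Then there are a subsequence and a finite Borel measure $\sigma$ on $K$ such that $\int g\,d\tau_{n_k}\to\int g\,d\sigma$ for all $g\in C(K)$.

\item\label{f:Radon} \emph{Regularity and uniqueness} \cite[Theorems 7.2 and 7.8]{Folland}. Let $X\subseteq\R^d$ be open or closed. A Borel measure on $X$ that is finite on compact sets is regular, and it is determined by its integrals of non-negative functions in $C_c(X)$.

\item\label{f:Fubini} \emph{The Fubini--Tonelli theorem} \cite[Theorems 2.37 and 2.39]{Folland}. Let $h$ be a non-negative measurable, or an integrable, function on the product of two $\sigma$-finite measure spaces. Then both iterated integrals of $h$ equal its integral against the product measure. If the two spaces are complete, the same is true for the completed product; in that case almost every section of $h$ is measurable, and the inner integrals are defined almost everywhere.
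\end{enumerate}

\end{document}
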